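\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\M}{\mathfrak{M}}

\begin{document}
\title{Primes with restricted digits without the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q>2\,000\,000$ and let $a_0$ be a digit in base $q$. We give a short proof of Maynard's asymptotic formula for the primes whose base $q$ expansion avoids $a_0$, with the same range of $q$ and the same error term. The large sieve and hybrid estimates are replaced by the observation that a frequency close to a rational with small denominator is determined by a few of its first and last digits. The argument also covers several excluded digits.
\end{abstract}
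\maketitle

\section{Introduction}\label{sec:Introduction}
Fix a base $q$ and a digit $a_0\in\{0,\dots,q-1\}$, and for $k\ge 1$ put
\[\mathcal{A}_k=\Bigl\{\sum_{i=0}^{k-1}n_iq^i:\ n_i\in\{0,\dots,q-1\}\setminus\{a_0\}\Bigr\}.\]
The density of this set in $[0,q^k)$ is a negative power of $q^k$, and its definition makes no reference to multiplication, so there is no evident way to count its primes.

What makes the set accessible is that its Fourier transform is a product with one factor for each digit. Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS} and Konyagin \cite{Konyagin} used this to study its distribution in residue classes, and Dartyge and Mauduit \cite{DM} used it to find almost primes. Similar products underlie the theorems of Mauduit and Rivat \cite{MR} and Bourgain \cite{Bourgain} on the digits of primes. Maynard \cite[Theorem 1.1]{Maynard} then obtained the following result, of which we give a simpler proof.

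\begin{thrm}[Maynard]\label{thrm:Prime}
Suppose that $q>2\,000\,000$ and $a_0\in\{0,\dots,q-1\}$. For every $A>0$,
\[\sum_{n\in\mathcal{A}_k}\Lambda(n)=\kappa_q(a_0)(q-1)^k+O_A\Bigl(\frac{(q-1)^k}{(\log q^k)^A}\Bigr),\]
where
\[\kappa_q(a_0)=\begin{cases}
\dfrac{q}{q-1}&\text{if $(a_0,q)\ne 1$,}\\[2ex]
\dfrac{q(\phi(q)-1)}{(q-1)\phi(q)}\qquad&\text{if $(a_0,q)=1$.}
\end{cases}\]
\end{thrm}

As in \cite{Maynard}, the implied constant may depend on $q$. If $a_0\ne0$, then $\mathcal{A}_k$ consists of all $0\le n<q^k$ which avoid the digit $a_0$. If $a_0=0$, it consists of those with exactly $k$ digits, and this is also the set counted by the proof in \cite{Maynard}. To include the shorter numbers one sums the theorem over all lengths, which gives the main term $\kappa_q(0)\sum_{1\le j\le k}(q-1)^j$ with the same error term.

The core of Maynard's proof is a chain of three estimates for the Fourier transform of $\mathcal{A}_k$. The first is an $L^1$ bound on shifted grids. The second is a large sieve inequality, obtained by Gallagher's method from integrals of the transform and of its derivative. The third is a hybrid estimate, obtained by factoring the transform and applying the other two to different factors. This chain is kept in Maynard's simplified account \cite{MaynardSurvey}, and Granville's survey \cite{Granville} follows the same route. The hybrid estimate is also the central input in recent work of Han, Rahimi and Yang \cite{HRY}. For a ternary problem, Leng and Sawhney \cite{LS} instead combine the first two estimates with zero-density theorems.

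We replace the whole chain by a count of digit strings (Lemma \ref{lmm:L1}), which rests on one application of the triangle inequality (Lemma \ref{lmm:Spacing}). The Fourier transform is never differentiated or integrated. The minor arcs then reduce to one geometric series, and the major arcs need only upper bounds. About the primes we quote two textbook results, Vinogradov's exponential sum estimate and the Siegel--Walfisz theorem, versions of which are used in the earlier proofs as well.

The same argument gives Maynard's theorem on several excluded digits.

\begin{thrm}[Maynard]\label{thrm:ManyDigits}
Let $\epsilon>0$, let $q$ be large enough in terms of $\epsilon$, and let $b_1,\dots,b_s$ be distinct digits, exactly $s'$ of which are coprime to $q$. Suppose either that $s<q^{1/5-\epsilon}$, or that $b_1,\dots,b_s$ are consecutive and $q-s\ge q^{4/5+\epsilon}$. Define $\mathcal{B}_k$ like $\mathcal{A}_k$, but with $b_1,\dots,b_s$ excluded. For every $A>0$,
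\[\sum_{n\in\mathcal{B}_k}\Lambda(n)=\frac{q(\phi(q)-s')}{(q-s)\phi(q)}(q-s)^k+O_A\Bigl(\frac{(q-s)^k}{(\log q^k)^A}\Bigr).\]
\end{thrm}

This is \cite[Theorem 1.3]{Maynard}, where the arXiv version has the misprint $q-1$ for $q-s$ in the denominator. We do not consider the results of \cite{Maynard} on polynomial values, or the harder case of base $10$ treated in \cite{MaynardTen}.

\section{Notation}\label{sec:Notation}
We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer. The notation $d\sim D$ means $D\le d<2D$, and $\Lambda(0)=0$. Throughout, $x=q^k$, and $a,a'$ are integers in $[0,x)$. Implied constants may depend on $q$ and on the fixed exponents $A,B,C$. We may therefore assume that $k$ is large in terms of these quantities.

Let $\mathcal{D}\subseteq\{0,\dots,q-1\}$ be the set of allowed digits, and let $\mathcal{A}$ be the set of sums $\sum_{i=0}^{k-1}n_iq^i$ with all $n_i\in\mathcal{D}$. Unless more is stated, we assume only that $\mathcal{D}$ contains two consecutive integers. Put
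\begin{equation}\label{eq:Product}
\Phi(\theta)=\frac{1}{\#\mathcal{D}}\Bigl|\sum_{n\in\mathcal{D}}e(n\theta)\Bigr|,\qquad
F(\theta)=\frac{1}{\#\mathcal{A}}\Bigl|\sum_{n\in\mathcal{A}}e(n\theta)\Bigr|=\prod_{i=0}^{k-1}\Phi(q^i\theta).
\end{equation}
Both functions have period $1$ and take values in $[0,1]$.

\section{Outline}\label{sec:Outline}
We compare $\Lambda$ with the function $\lambda(n)=\frac{q}{\phi(q)}\mathbf{1}_{(n,q)=1}$. Since $\lambda(n)$ depends only on the last digit of $n$, its mean value on $\mathcal{A}$ is exactly
\begin{equation}\label{eq:Kappa}
\kappa=\frac{q}{\phi(q)}\cdot\frac{\#\{b\in\mathcal{D}:(b,q)=1\}}{\#\mathcal{D}}.
\end{equation}
This gives the main term. To bound the difference, let
\[E(\theta)=\frac1x\sum_{0\le n<x}\bigl(\Lambda(n)-\lambda(n)\bigr)e(n\theta).\]
By orthogonality, $\Lambda(n)-\lambda(n)=\sum_{0\le a<x}E(a/x)e(-an/x)$ for $0\le n<x$. Averaging over $n\in\mathcal{A}$, we find that
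\begin{equation}\label{eq:Start}
\Bigl|\frac{1}{\#\mathcal{A}}\sum_{n\in\mathcal{A}}\Lambda(n)-\kappa\Bigr|\le\sum_{0\le a<x}F\Bigl(\frac ax\Bigr)\Bigl|E\Bigl(\frac ax\Bigr)\Bigr|.
\end{equation}
We sort the frequencies by means of the sets
\[\M(R)=\Bigl\{0\le a<x:\ \Bigl\|\frac{da}{x}\Bigr\|\le\frac Rx\text{ for some integer }1\le d\le R\Bigr\}\qquad(R\ge1).\]
These increase with $R$, and contain every $a$ once $R\ge x$.

Outside $\M(R)$, Vinogradov's estimate gives $E(a/x)\ll k^4R^{-2/5}$. We therefore want the sum of $F(a/x)$ over $\M(R)$ to grow more slowly than $R^{2/5}$. The reason it does is that elements of $\M(R)$ have few free digits. For example, suppose that the decimal
\[a/x=0.142857142857142903\]
is known to be very close to a fraction with small denominator. Its first few digits identify the fraction as $1/7$, and its last few digits then locate $a$ among the integers near $x/7$. In general $2\log R/\log q+O(1)$ digits suffice. Summing over one digit costs a factor $q^\alpha$ of order $\log q$, so the sum over $\M(R)$ is $O(R^{2\alpha})$. This is enough when $\alpha<1/5$.

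That leaves the frequencies in $\M(k^B)$ for some constant $B$. There are only $k^{O(1)}$ of them, each close to a reduced fraction $\ell/d$. If $d\mid x$ then $E(a/x)$ is negligible, and otherwise $F(a/x)$ is negligible.

Several ingredients are borrowed. Fourier inversion modulo $q^k$, the digitwise majorant for $F$, the calculation in Lemma \ref{lmm:Digit} and the threshold $1/5$ all come from \cite{Maynard}, whose hybrid estimate already gives separate roles to the two ends of the product \eqref{eq:Product}. Lemma \ref{lmm:LInf} is a form of \cite[Lemma 5.4]{Maynard}, and goes back to \cite{EMS}. Subtracting a model for $\Lambda$ and using nested major arcs are standard devices. For polynomials over a finite field, where there are no carries, Ha \cite{Ha} and Porritt \cite{Porritt} bound sums over fractions by using that distinct fractions have distinct initial Laurent coefficients. The contribution here is the direct count in Lemmas \ref{lmm:Spacing} and \ref{lmm:L1}, which handles the fraction and the offset from it at once.

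\section{Exponential sums for primes}\label{sec:ExponentialSums}
We quote two classical results, both for $y\ge2$. The first is Vinogradov's estimate in Vaughan's form \cite[Chapter 25]{Davenport}: if $d\ge1$, $(\ell,d)=1$ and $|\theta-\ell/d|\le d^{-2}$, then
\begin{equation}\label{eq:Vinogradov}
\sum_{n<y}\Lambda(n)e(n\theta)\ll\bigl(yd^{-1/2}+y^{4/5}+y^{1/2}d^{1/2}\bigr)(\log y)^4.
\end{equation}
The second is the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK}: for each $C>0$, uniformly in $r\ge1$ and $(b,r)=1$,
\begin{equation}\label{eq:SW}
\sum_{\substack{n<y\\ n\equiv b\Mod{r}}}\Lambda(n)=\frac{y}{\phi(r)}+O_C\Bigl(\frac{y}{(\log y)^C}\Bigr).
\end{equation}

\begin{lmm}\label{lmm:Far}
If $R\ge q$ and $a\notin\M(R)$, then $E(a/x)\ll k^4R^{-2/5}$.
\end{lmm}
\begin{proof}
We have $R<x$, so Dirichlet's approximation theorem gives coprime $\ell,d$ with $1\le d\le x/R$ and $|da/x-\ell|\le R/x\le 1/d$. Since $a\notin\M(R)$, we must have $d>R$. Thus $R<d\le x/R$, and in particular $x^{-1/5}<R^{-2/5}$. By \eqref{eq:Vinogradov}, the contribution of $\Lambda$ to $E(a/x)$ is
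\[\ll k^4\bigl(R^{-1/2}+x^{-1/5}\bigr)\ll k^4R^{-2/5}.\]
Replacing $n$ by $n+q$ modulo $x$ shows that $\sum_{0\le n<x}\lambda(n)e(an/x)$ is unchanged on multiplication by $e(qa/x)$. This factor is not $1$, since $q\le R$ and $a\notin\M(R)$. Hence $\lambda$ contributes nothing.
\end{proof}

\begin{lmm}\label{lmm:Near}
Fix $B,C>0$. If $d\mid x$, $1\le d\le k^B$ and $|\theta-\ell/d|\le k^B/x$ for some integer $\ell$, then $E(\theta)\ll k^{-C}$.
\end{lmm}
\begin{proof}
The integer $r=qd$ has the same prime factors as $q$, so $\lambda(n)=\frac{r}{\phi(r)}\mathbf{1}_{(n,r)=1}$. Therefore, for all $b$ and all $y\le x$,
\[\sum_{\substack{0\le n<y\\ n\equiv b\Mod{r}}}\bigl(\Lambda(n)-\lambda(n)\bigr)\ll xk^{-C-2B}.\]
Indeed, this follows from \eqref{eq:SW} if $(b,r)=1$. Otherwise only powers of primes dividing $q$ contribute, and the sum is $O(k)$. Multiplying by $e(b\ell/d)$ and summing over the $O(k^B)$ classes $b$ modulo $r$ gives
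\[\sum_{0\le n<y}\bigl(\Lambda(n)-\lambda(n)\bigr)e(n\ell/d)\ll xk^{-C-B}\qquad(y\le x).\]
Partial summation replaces $\ell/d$ by $\theta$ at the cost of a factor $1+2\pi x|\theta-\ell/d|\ll k^B$.
\end{proof}

\section{Fourier analysis}\label{sec:Fourier}
We give each digit $t\in\{0,\dots,q-1\}$ a weight $w(t)$, and define $\alpha$, by
\[w(t)=\max_{t/q\le\theta\le(t+1)/q}\Phi(\theta),\qquad q^{\alpha}=\sum_{t=0}^{q-1}w(t).\]
We have $0\le w(t)\le1$ and $w(0)=w(q-1)=1$, so $\alpha>0$.

\begin{lmm}[Cost of one digit]\label{lmm:Digit}
If $\mathcal{D}=\{0,\dots,q-1\}\setminus\{a_0\}$ and $q>2\,000\,000$, then $\alpha<1/5$.
\end{lmm}
\begin{proof}
For use in Section \ref{sec:Modifications}, we first take any $\mathcal{D}$ and any $K,L\ge0$ such that
\begin{equation}\label{eq:KL}
\Bigl|\sum_{n\in\mathcal{D}}e(n\theta)\Bigr|\le K+\frac{L}{2\|\theta\|}\qquad(\theta\notin\mathbb{Z}).
\end{equation}
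On $[t/q,(t+1)/q]$ we have $\|\theta\|\ge j/q$, where $j=\min(t,q-1-t)$. As $t$ runs from $1$ to $q-2$, each integer $1\le j\le(q-1)/2$ occurs at most twice. By convexity, $\sum_{1\le j\le(q-1)/2}1/j\le\int_{1/2}^{q/2}dz/z=\log q$. Hence
\begin{equation}\label{eq:Alpha}
q^\alpha\le 2+\frac{(q-2)K+Lq\log q}{\#\mathcal{D}}.
\end{equation}
The sum of $e(n\theta)$ over an interval is at most $1/|\sin\pi\theta|\le1/(2\|\theta\|)$ in modulus. With one digit excluded we may therefore take $K=L=1$, and then $q^\alpha<3.01+\log q$. At $q=2\cdot10^6$ we have $3.01+\log q<17.6$, while $q^{1/5}>18$ because $18^5=1\,889\,568$. Since $(3.01+\log q)q^{-1/5}$ is decreasing for $q\ge 8$, the lemma follows.
\end{proof}

For $1\le D\le R$, let $\M(D,R)$ be the set of $a$ such that $\|da/x\|\le R/x$ for some integer $d\sim D$. This set consists of short clusters which are far apart.

\begin{lmm}[Spacing]\label{lmm:Spacing}
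If $a,a'\in\M(D,R)$ and $|a-a'|\le x/(8D^2)$, then $|a-a'|\le 2R/D$.
\end{lmm}
\begin{proof}
Let $d,d'\sim D$ correspond to $a,a'$. Since $dd'|a-a'|/x\le1/2$, we have
\[\frac{dd'|a-a'|}{x}=\Bigl\|d'\,\frac{da}{x}-d\,\frac{d'a'}{x}\Bigr\|\le\frac{(d'+d)R}{x}.\]
Thus $|a-a'|\le R/d+R/d'\le 2R/D$.
\end{proof}

\begin{lmm}[Local $L^1$ bound]\label{lmm:L1}
For all $R\ge1$,
\[\sum_{a\in\M(R)}F\Bigl(\frac ax\Bigr)\ll R^{2\alpha}.\]
\end{lmm}
\begin{proof}
Write $a/x=\sum_{i=1}^kt_iq^{-i}$ with digits $t_i\in\{0,\dots,q-1\}$. The fractional part of $q^{i-1}a/x$ lies in $[t_i/q,(t_i+1)/q]$. Since $\Phi\le1$, it follows from \eqref{eq:Product} that
\begin{equation}\label{eq:Majorant}
F\Bigl(\frac ax\Bigr)\le\prod_{i\in I}w(t_i)\qquad\text{for any }I\subseteq\{1,\dots,k\}.
\end{equation}

Given $1\le D\le R$, let $u,v$ be the least integers with $q^u>8D^2$ and $q^v>2R/D$. Let $I$ be the set of positions $1\le i\le k$ with $i\le u$ or $i>k-v$. We claim that an element of $\M(D,R)$ is determined by its digits in these positions. If $u+v\ge k$, these are all of its digits. Otherwise, suppose that $a,a'\in\M(D,R)$ agree on $I$. They share their first $u$ digits, so $|a-a'|<x/q^u<x/(8D^2)$, and Lemma \ref{lmm:Spacing} gives $|a-a'|<q^v$. They share their last $v$ digits, so $q^v\mid a-a'$. Hence $a=a'$, as claimed.

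Each string $(t_i)_{i\in I}$ therefore occurs at most once when we sum \eqref{eq:Majorant} over $\M(D,R)$. This gives
\[\sum_{a\in\M(D,R)}F\Bigl(\frac ax\Bigr)\le\Bigl(\sum_{t=0}^{q-1}w(t)\Bigr)^{\#I}\le q^{\alpha(u+v)}\le(16q^2DR)^\alpha.\]
The sets $\M(D,R)$ with $D=1,2,4,\dots$ and $D\le R$ cover $\M(R)$, and summing over these $D$ proves the lemma.
\end{proof}

\begin{lmm}[$L^\infty$ bound]\label{lmm:LInf}
There is a constant $\rho<1$, depending only on $q$ and $\mathcal{D}$, with the following property. If $m$ is a positive integer with $m^2\le k$, and $\|q^i\theta\|\ge q^{-m}$ for all $0\le i<m^2$, then $F(\theta)\le\rho^m$.
\end{lmm}
\begin{proof}
Since $\mathcal{D}$ contains two consecutive integers, $\Phi(\xi)<1$ for $\xi\notin\mathbb{Z}$. By continuity, the maximum $\rho$ of $\Phi(\xi)$ over $\|\xi\|\ge1/(2q)$ is less than $1$.

Split $\{0,\dots,m^2-1\}$ into $m$ blocks of $m$ consecutive integers. If $\|\xi\|<1/(2q)$ then $\|q\xi\|=q\|\xi\|$. So if $\|q^j\theta\|<1/(2q)$ for every $j$ in the block starting at $i$, then $\|q^{i+m}\theta\|=q^m\|q^i\theta\|\ge1$, which is impossible. Each block therefore supplies a factor $\Phi(q^j\theta)\le\rho$ to \eqref{eq:Product}.
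\end{proof}

\section{Minor arcs}
Here the decay of $E$ outside $\M(R)$ outweighs the growth allowed by Lemma \ref{lmm:L1}.

\begin{lmm}\label{lmm:Minor}
If $\alpha<1/5$ and $Q\ge q$, then
\[\sum_{a\notin\M(Q)}F\Bigl(\frac ax\Bigr)\Bigl|E\Bigl(\frac ax\Bigr)\Bigr|\ll k^4Q^{2\alpha-2/5}.\]
\end{lmm}
\begin{proof}
Each $a\notin\M(Q)$ lies in $\M(2R)\setminus\M(R)$ for some $R\in\{Q,2Q,4Q,\dots\}$. By Lemmas \ref{lmm:Far} and \ref{lmm:L1}, this set contributes $O(k^4R^{2\alpha-2/5})$. The exponent is negative, so the sum over $R$ is a convergent geometric series.
\end{proof}

\section{Major arcs}
At each remaining frequency, one of the two factors in \eqref{eq:Start} is very small.

\begin{lmm}\label{lmm:Major}
Fix $A,B>0$ and let $Q=k^B$. Then
\[\sum_{a\in\M(Q)}F\Bigl(\frac ax\Bigr)\Bigl|E\Bigl(\frac ax\Bigr)\Bigr|\ll k^{-A}.\]
\end{lmm}
\begin{proof}
For each $a\in\M(Q)$ there is a reduced fraction $\ell/d\in[0,1]$ with $d\le Q$ and $|a/x-\ell/d|\le Q/x$. Hence the sum has $O(Q^3)$ terms, and it suffices to show that each is $O(k^{-A-3B})$. If $d\mid x$, this follows from Lemma \ref{lmm:Near}, since $F\le1$.

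If $d\nmid x$, let $m=\lfloor\sqrt{k/2}\rfloor$. For $0\le i<m^2$ the number $q^i\ell/d$ is not an integer, so for large $k$ we have
\[\Bigl\|\frac{q^ia}{x}\Bigr\|\ge\frac1d-\frac{q^iQ}{x}\ge\frac1Q-\frac{Q}{x^{1/2}}\ge q^{-m}.\]
Lemma \ref{lmm:LInf} gives $F(a/x)\le\rho^m$, which decays faster than any power of $k$. The trivial bound $E(a/x)\ll k$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thrm:Prime}}
Suppose that $\mathcal{D}$ contains two consecutive integers and that $\alpha<1/5$. Given $A>0$, take $B=(A+4)/(2/5-2\alpha)$ and $Q=k^B$. By Lemmas \ref{lmm:Minor} and \ref{lmm:Major}, the right hand side of \eqref{eq:Start} is $O(k^{-A})$. Since $\#\mathcal{A}=(\#\mathcal{D})^k$ and $\log q^k=k\log q$, we obtain
\begin{equation}\label{eq:General}
\sum_{n\in\mathcal{A}}\Lambda(n)=\kappa\,(\#\mathcal{D})^k+O_A\Bigl(\frac{(\#\mathcal{D})^k}{(\log q^k)^A}\Bigr).
\end{equation}
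Now let $\mathcal{D}=\{0,\dots,q-1\}\setminus\{a_0\}$ with $q>2\,000\,000$. This set contains two consecutive integers, Lemma \ref{lmm:Digit} gives $\alpha<1/5$, and \eqref{eq:Kappa} gives $\kappa=\kappa_q(a_0)$. Thus \eqref{eq:General} is the assertion of Theorem \ref{thrm:Prime}.\qed

\section{Modifications for Theorem \ref{thrm:ManyDigits}}\label{sec:Modifications}
Take $\mathcal{D}=\{0,\dots,q-1\}\setminus\{b_1,\dots,b_s\}$. Then \eqref{eq:Kappa} is the constant in Theorem \ref{thrm:ManyDigits}, so we need only check the two hypotheses of \eqref{eq:General} when $q$ is large in terms of $\epsilon$.

If $s<q^{1/5-\epsilon}$, then $\#\mathcal{D}>(q+1)/2$, so $\mathcal{D}$ contains two consecutive integers. The bound \eqref{eq:KL} holds with $K=s$ and $L=1$, and \eqref{eq:Alpha} gives
\[q^\alpha\le 2+2s+2\log q<q^{1/5}.\]

If the $b_i$ are consecutive and $q-s\ge q^{4/5+\epsilon}$, then $\mathcal{D}$ is a union of at most two intervals and has at least three elements, so again it contains two consecutive integers. Now \eqref{eq:KL} holds with $K=0$ and $L=2$, and \eqref{eq:Alpha} gives
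\[q^\alpha\le2+2q^{1/5-\epsilon}\log q<q^{1/5}.\]
This proves Theorem \ref{thrm:ManyDigits}.\qed

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Prescribing the binary digits of primes, II}, Israel J. Math. \textbf{206} (2015), 165--182.

\bibitem{DM} C. Dartyge and C. Mauduit, \emph{Nombres presque premiers dont l'\'ecriture en base $r$ ne comporte pas certains chiffres}, J. Number Theory \textbf{81} (2000), 270--291.

\bibitem{Davenport} H. Davenport, \emph{Multiplicative number theory}, third edition, Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{EMS} P. Erd\H{o}s, C. Mauduit and A. S\'ark\"ozy, \emph{On arithmetic properties of integers with missing digits I: Distribution in residue classes}, J. Number Theory \textbf{70} (1998), 99--120.

\bibitem{Granville} A. Granville, \emph{Missing digits, and good approximations}, arXiv:2308.03126.

\bibitem{Ha} J. Ha, \emph{Irreducible polynomials with several prescribed coefficients}, arXiv:1601.06867.

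\bibitem{HRY} R. Han, Y. Rahimi and F. Yang, \emph{Primes with restricted-digit differences}, arXiv:2609.05810.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Colloquium Publications 53, American Mathematical Society, 2004.

\bibitem{Konyagin} S. Konyagin, \emph{Arithmetic properties of integers with missing digits: distribution in residue classes}, Period. Math. Hungar. \textbf{42} (2001), 145--162.

\bibitem{LS} J. Leng and M. Sawhney, \emph{Vinogradov's theorem for primes with restricted digits}, Int. Math. Res. Not. IMRN (2025), no. 3; arXiv:2409.06894.

\bibitem{MR} C. Mauduit and J. Rivat, \emph{Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers}, Ann. of Math. (2) \textbf{171} (2010), 1591--1646.

\bibitem{Maynard} J. Maynard, \emph{Primes and polynomials with restricted digits}, Int. Math. Res. Not. IMRN (2022), no. 14, 10626--10648. Numbering refers to arXiv:1510.07711.

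\bibitem{MaynardTen} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. \textbf{217} (2019), 127--218.

\bibitem{MaynardSurvey} J. Maynard, \emph{Digits of primes}, arXiv:1910.13402.

\bibitem{Porritt} S. Porritt, \emph{Irreducible polynomials over a finite field with restricted coefficients}, arXiv:1711.06243.

\end{thebibliography}
\end{document}
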